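\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsfonts,amsmath,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\dvg}{div}
\DeclareMathOperator{\Hess}{Hess}

\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Mass}{\mathbf{M}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Mbar}{\overline{M}}
\newcommand{\Tbar}{\overline{T}}
\newcommand{\mres}{\mathbin{\vrule height 1.6ex depth 0pt width 0.13ex\vrule height 0.13ex depth 0pt width 1.1ex}}
\newcommand{\llbracket}{\mathopen{[\mkern-3mu[}}
\newcommand{\rrbracket}{\mathclose{]\mkern-3mu]}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
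\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Minimizing currents in conformally compact manifolds]{Truncated metrics and area minimizing currents in conformally compact manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Wood's solution of the oriented asymptotic Plateau problem, in any codimension, in conformally compact asymptotically locally hyperbolic manifolds. We leave the prescribed cycle on the conformal boundary and truncate the conformal factor. One first variation inequality then gives both the barrier and the mass bound near infinity, and one explicit competitor bounds the remaining mass. The proof needs only a $C^1$ compactification, does not use asymptotic hyperbolicity, and includes currents of dimension one.
\end{abstract}

\maketitle

\section{Introduction}

Let $M^{n+1}$ be the interior of a smooth compact manifold $\Mbar$ with boundary, and let $\rho$ be a smooth defining function for $\partial M$. A smooth metric $g$ on $M$ is \emph{$C^k$ conformally compact} if $h:=\rho^2g$ extends to a $C^k$ Riemannian metric on $\Mbar$. When $k\geq2$, the sectional curvatures of $g$ approach $-|d\rho|_h^2$ at the boundary \cite{Mazzeo}, and $g$ is called \emph{asymptotically locally hyperbolic} if $|d\rho|_h=1$ there. For $E\subseteq M$, let $\partial_\infty E$ be the set of limit points of $E$ on $\partial M$.

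Wood \cite{Wood} recently constructed convex barriers and solved the asymptotic Plateau problem in asymptotically locally hyperbolic manifolds. We give simpler proofs of both results, which turn out to use conformal compactness alone. The first concerns \emph{totally convex} sets, meaning sets that no geodesic can leave and later reenter.

\begin{theorem}\label{thm:barrier}
Let $(M^{n+1},g)$ be $C^1$ conformally compact, and let $S\subseteq\partial M$ be closed. Then $M$ has a closed totally convex subset $\mathcal H(S)$ with $\partial_\infty\mathcal H(S)=S$ which contains the support of every stationary rectifiable $p$-varifold $V$ in $M$, $1\leq p\leq n$, satisfying $\partial_\infty\spt V\subseteq S$.
\end{theorem}

The second is the main theorem. Here $\I_k(\Mbar)$ and $\I_k(\partial M)$ denote the integral $k$-currents supported in $\Mbar$ and in $\partial M$, with boundaries taken in a closed manifold that contains $\Mbar$ as a domain.

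\begin{theorem}\label{thm:plateau}
Let $(M^{n+1},g)$ be $C^1$ conformally compact and $1\leq p\leq n$. Let $A\in\I_{p-1}(\partial M)$ be nonzero, with $A=\partial Q$ for some $Q\in\I_p(\Mbar)$. Then $A=\partial\Tbar$ for a current $\Tbar\in\I_p(\Mbar)$ that carries no mass on $\partial M$ and whose restriction $T:=\Tbar\mres M$ has the following properties:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\partial T=0$ in $M$;
\item $T$ is locally absolutely area minimizing for $g$;
\item $T\neq0$ and $\partial_\infty\spt T=\spt A$.
\end{enumerate}
\end{theorem}

These statements contain Theorems 1.1 and 1.2 of \cite{Wood}. There $g$ is assumed asymptotically locally hyperbolic, the compactification is $C^2$ in the first theorem and $C^3$ in the second, and the second requires $p\geq2$.

The asymptotic Plateau problem was first solved by Anderson, in hyperbolic space \cite{Anderson82}. He also constructed convex sets with prescribed asymptotic boundary under pinched negative curvature \cite{Anderson83}. Existence theorems in Hadamard manifolds are due, among others, to Lang \cite{Lang} and Casteras--Holopainen--Ripoll \cite{CHR}.

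The only earlier proof that we know of in Wood's generality is the one in \cite{Wood}, and it follows Anderson's plan of moving the cycle into the interior. The metric is put in geodesic normal form, $A$ is transported to distant level sets, and a $1$-Lipschitz retraction produces stationary minimizers for the transported cycles. Their mass is estimated by comparison with cylinders, a weighted monotonicity formula, a slicing argument, a uniform filling bound for cycles in a compact core, and a sum over annuli.

None of these steps is needed here. We keep $A$ fixed and minimize mass in $\Mbar$ for a metric $g_\eps$ that is finite up to $\partial M$ and equals $g$ on $\{\rho\geq\eps\}$. Flowing a minimizer inward gives a first variation inequality whose right side involves only $A$. One test field in this inequality confines the support, and another bounds the $h$-mass of a collar by a multiple of its width. The mass outside the collar is bounded by comparison with a competitor built from $Q$. Beyond the basic calculus of currents, we use two textbook compactness theorems, both of which are also used in \cite{Wood}.

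Several ingredients have precedents. The shape of the barrier is Wood's, and testing the first variation with the gradient of a barrier function is classical; see \cite[Lemma~5]{Anderson82}. Lin \cite{Lin} treats hyperbolic area as a weighted Euclidean area. The collar estimate is related to the monotonicity formulas in \cite{Anderson82,Nguyen,Wood}. It is closer still to the slab estimate in Ilmanen's elliptic regularization of mean curvature flow \cite{Ilmanen}; see Remark~\ref{rem:ilmanen}.

Section~\ref{sec:prelim} introduces the truncated metrics and states the results that we quote. Section~\ref{sec:barrier} constructs the barrier and proves Theorem~\ref{thm:barrier}. Section~\ref{sec:mass} contains the estimates for the minimizers, and Section~\ref{sec:limit} completes the proof of Theorem~\ref{thm:plateau}.

\section{Preliminaries}\label{sec:prelim}

From now on $(M,g)$ is $C^1$ conformally compact, and $\rho$ is scaled so that $\rho\leq1$. Inner products, gradients, Hessians, divergences, masses $\Mass$ and mass measures $\norm{\cdot}$ refer to $h$ unless another metric is indicated. We write $|\Hess u|$ for the operator norm. If $u$ is smooth on $\Mbar$, then $\nabla u$ is $C^1$ and $\Hess u$ is continuous. Since $d\rho\neq0$ on $\partial M$, we can fix $c>0$ and $\delta_0\in(0,1)$ such that
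\begin{equation}\label{eq:collar}
|\nabla\rho|^2-\delta_0|\Hess\rho|>c\qquad\text{on }\{\rho\leq\delta_0\}.
\end{equation}
The letter $C$ denotes constants depending only on $(\Mbar,h,\rho)$ and $p$.

For $0<\eps\leq\delta_0$, define the \emph{truncated metric} on $\Mbar$ by
\[
g_\eps:=\sigma^{-2}h,\qquad
\sigma=\sigma_\eps:=
\begin{cases}
\rho&\text{where }\rho\geq\eps,\\
\eps\, e^{\rho/\eps-1}&\text{where }\rho\leq\eps.
\end{cases}
\]
The function $\sigma$ is positive and $C^1$ on $\Mbar$, and it satisfies $\rho\leq\sigma\leq1$ and
\begin{equation}\label{eq:sigma}
d\log\sigma=\frac{d\rho}{\max\{\rho,\eps\}}.
\end{equation}
In particular $h\leq g_\eps$ on $\Mbar$ and $g_\eps\leq g$ on $M$. On $M$ we also allow $\eps=0$, with $\sigma_0=\rho$ and $g_0=g$.

Let $P$ be a tangent $p$-plane, and let $\nabla^Pu$ and $\nabla^\perp u$ be the components of $\nabla u$ tangent and normal to $P$. The divergence of a $C^1$ vector field $X$ along $P$ is $\dvg_PX=\frac12\tr_P\mathcal L_Xh$. Write $\dvg^\eps_PX$ for the same quantity in the metric $g_\eps$. From $\mathcal L_Xg_\eps=\sigma^{-2}(\mathcal L_Xh-2X(\log\sigma)h)$ we get
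\begin{equation}\label{eq:div}
\dvg^\eps_PX=\dvg_PX-p\,\frac{\ip{X}{\nabla\rho}}{\max\{\rho,\eps\}}.
\end{equation}

We call a $C^1$ vector field $X$ on $\Mbar$ \emph{inward} if at each point of $\partial M$ either $X=0$ or $\ip{X}{\nabla\rho}>0$. A trajectory of such a field through a boundary point is constant or enters $M$ at once, so the forward flow maps $\Mbar$ into itself.

Our reference for currents and varifolds is \cite{Simon}. Fix a smooth closed manifold $\widetilde M$ containing $\Mbar$ as a domain. A rectifiable $p$-varifold $V$ in $(M,g)$, with weight $\mu_V$, is \emph{stationary} if $\int\dvg^0_PX\,d\mu_V=0$ for all compactly supported $C^1$ fields $X$ on $M$. In such integrals $P$ is always the approximate tangent plane. A locally integral $p$-current $T$ in an open set $N\subseteq M$ is \emph{locally absolutely area minimizing} in $N$ if
\[
\norm{T}_g(W)\leq\norm{T+Z}_g(W)
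\]
for every open $W\Subset N$ and every integral $p$-cycle $Z$ with compact support in $W$. We quote two standard theorems.

\begin{enumerate}[label=\textup{(F\arabic*)}]
\item\label{F1} \emph{Compactness} (\cite{FF}, \cite[Theorem~27.3]{Simon}). A sequence $T_j\in\I_p(\Mbar)$ with $\Mass(T_j)+\Mass(\partial T_j)$ bounded has a subsequence converging weakly in $\widetilde M$ to an element of $\I_p(\Mbar)$. Under weak convergence the boundaries converge, and the mass of a relatively open subset of $\Mbar$, in any continuous metric, is lower semicontinuous.
\item\label{F2} \emph{Limits of minimizers} (\cite[Theorem~34.5 and the remarks following it]{Simon}). Let $N\subseteq M$ be open, and let $T_j$ be locally integral $p$-cycles in $N$ that are locally absolutely area minimizing and have locally uniformly bounded mass. If $T_j\to T$ weakly in $N$, then $T$ is locally absolutely area minimizing in $N$.
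\end{enumerate}

\section{A barrier at conformal infinity}\label{sec:barrier}

Let $S\subseteq\partial M$ be closed, and choose a smooth function $\psi\geq0$ on $\widetilde M$ whose zero set is exactly $S$. The barrier function is
\[
w:=\rho-\psi .
\]
The inequality \eqref{eq:collar} is strict on a compact set. After multiplying $\psi$ by a small positive constant, we may therefore assume that $\psi\leq\delta_0$ and
\begin{equation}\label{eq:w}
\ip{\nabla w}{\nabla\rho}-\delta_0|\Hess w|>c\qquad\text{on }\{\rho\leq\delta_0\}.
\end{equation}
Since $w=-\psi$ on $\partial M$, we have $w=0$ on $S$ and
\begin{equation}\label{eq:trace}
\{w\geq0\}\cap\partial M=S.
\end{equation}
For $\tau\geq0$, define a $C^1$ function and a $C^1$ vector field on $\Mbar$ by
\[
\eta_\tau:=\bigl(\min\{w+\tau,0\}\bigr)^2,\qquad X_\tau:=\eta_\tau\nabla w.
\]
The proof of Theorem~\ref{thm:plateau} uses the next lemma with $\tau=0$, and nothing after it in this section.

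\begin{lemma}\label{lem:barrier}
The field $X_\tau$ is inward, and $\dvg^\eps_PX_\tau\leq-c\,\eta_\tau$ for every $0\leq\eps\leq\delta_0$ and every $p$-plane $P$, $p\geq1$.
\end{lemma}

\begin{proof}
Where $\eta_\tau=0$, the field and its first derivatives vanish. Where $\eta_\tau>0$, we have $w+\tau<0$, so $\rho<\psi\leq\delta_0$ and \eqref{eq:w} applies. In particular $\ip{\nabla w}{\nabla\rho}>0$ there, so $X_\tau$ is inward. At the same points \eqref{eq:div} gives
\begin{align*}
\dvg^\eps_PX_\tau
&=2(w+\tau)|\nabla^Pw|^2+\eta_\tau\Bigl(\tr_P\Hess w-p\,\frac{\ip{\nabla w}{\nabla\rho}}{\max\{\rho,\eps\}}\Bigr)\\
&\leq\frac{p\,\eta_\tau}{\delta_0}\bigl(\delta_0|\Hess w|-\ip{\nabla w}{\nabla\rho}\bigr)\leq-c\,\eta_\tau.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:barrier}]
Let $\mathcal H(S):=M\cap\{w\geq0\}$. This set is closed in $M$, and $\partial_\infty\mathcal H(S)\subseteq S$ by \eqref{eq:trace}. At a point of $S$ the function $\psi$ has a minimum, so $w=0$ and $dw=d\rho$. A curve entering $M$ transversally at that point therefore starts out in $\mathcal H(S)$. Hence $\partial_\infty\mathcal H(S)=S$.

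Let $\gamma$ be a unit speed $g$-geodesic segment with endpoints in $\mathcal H(S)$. The function $g(X_0,\dot\gamma)$ vanishes at both endpoints, and its derivative is $\dvg^0_{\R\dot\gamma}X_0\leq-c\,\eta_0$. Thus $\eta_0=0$ along $\gamma$, which means that $\gamma$ lies in $\mathcal H(S)$.

Finally, let $V$ be stationary with $\partial_\infty\spt V\subseteq S$, and let $\tau>0$. Since $w=0$ on $S$, the set $\spt V\cap\{w\leq-\tau\}$ has no limit point on $\partial M$, so it is compact. Take $\chi\in C_c^\infty(M)$ equal to $1$ near this set. Then $\chi X_\tau=X_\tau$ near $\spt V$, and
\[
0=\int\dvg^0_P(\chi X_\tau)\,d\mu_V\leq-c\int\eta_\tau\,d\mu_V .
\]
So $w\geq-\tau$ on $\spt V$ for every $\tau>0$, and $\spt V\subseteq\mathcal H(S)$.
\end{proof}

\begin{remark}
Regions of the form $\{\rho<\psi\}$, with $\psi$ small, are the barriers of \cite[Section~3]{Wood}. There they arise as superlevel sets of $u=\psi/\rho$, asymptotic hyperbolicity is used to show that $\Hess_gu$ is close to $ug$, and the hull is the intersection of the complements of a family of them. Our set $\mathcal H(S)$ is the complement of a single region and need not equal Wood's hull.
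\end{remark}

\section{Truncated Plateau problems and mass estimates}\label{sec:mass}

Let $p$, $A$ and $Q$ be as in Theorem~\ref{thm:plateau}, and let $w$ be the barrier function for $S:=\spt A$. By a \emph{filling} we mean a current in $\I_p(\Mbar)$ with boundary $A$. Since $Q$ is a filling and $g_\eps\geq h$, the direct method and \ref{F1} give, for each $0<\eps\leq\delta_0$, a filling $T_\eps$ of least $g_\eps$-mass.

We do not need to know whether $T_\eps$ is stationary where it touches $\partial M$, because we only vary it inward.

\begin{lemma}\label{lem:variation}
For every inward field $X$,
\begin{equation}\label{eq:variation}
-\int\sigma^{-p}\dvg^\eps_PX\,d\norm{T_\eps}\leq\int\sigma^{-p}|X|\,d\norm{A}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\Phi(t,\cdot)=\Phi_t$ be the flow of $X$. For $t>0$, let $D_t:=\Phi_\#(\llbracket0,t\rrbracket\times A)\in\I_p(\Mbar)$ be the current swept out by $A$. The homotopy formula gives $\partial D_t=(\Phi_t)_\#A-A$. So $(\Phi_t)_\#T_\eps-D_t$ is a filling, and
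\[
\Mass_{g_\eps}(T_\eps)\leq\Mass_{g_\eps}\bigl((\Phi_t)_\#T_\eps\bigr)+\Mass_{g_\eps}(D_t).
\]
Since $X$ and $g_\eps$ are $C^1$, we have $\Phi_t^*g_\eps=g_\eps+t\mathcal L_Xg_\eps+o(t)$ uniformly on $\Mbar$ as $t\downarrow0$. By the area formula,
\begin{align*}
\Mass_{g_\eps}\bigl((\Phi_t)_\#T_\eps\bigr)&=\Mass_{g_\eps}(T_\eps)+t\int\dvg^\eps_PX\,d\norm{T_\eps}_{g_\eps}+o(t),\\
\Mass_{g_\eps}(D_t)&\leq t\int|X|_{g_\eps}\,d\norm{A}_{g_\eps}+o(t).
\end{align*}
Substitute these, divide by $t$, and let $t\downarrow0$. The result is \eqref{eq:variation}, because $d\norm{T_\eps}_{g_\eps}=\sigma^{-p}d\norm{T_\eps}$, $d\norm{A}_{g_\eps}=\sigma^{1-p}d\norm{A}$ and $|X|_{g_\eps}=\sigma^{-1}|X|$.
\end{proof}

\begin{proposition}\label{prop:estimates}
For $0<\eps\leq\delta\leq\delta_0$, the following hold:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\spt T_\eps\subseteq\{w\geq0\}$;
\item $\norm{T_\eps}(\{0\leq\rho<\delta/2\})\leq C\delta\,\Mass(A)$;
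\item $\Mass(T_\eps)\leq C\bigl(\Mass(A)+\Mass(Q)\bigr)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Take $X=X_0$ in \eqref{eq:variation}. This field vanishes on $\spt A$, so Lemma~\ref{lem:barrier} gives $\int\sigma^{-p}\eta_0\,d\norm{T_\eps}\leq0$. Hence $T_\eps$ has no mass in the relatively open set $\{w<0\}$.

(b) Take the inward field
\[
X=\sigma^pk(\rho)\nabla\rho,\qquad k(s):=\bigl(\max\{1-s/\delta,0\}\bigr)^{p+1}.
\]
By \eqref{eq:sigma}, differentiating the factor $\sigma^p$ cancels the tangential part of the last term in \eqref{eq:div}, leaving
\[
\sigma^{-p}\dvg^\eps_PX=k'\,|\nabla^P\rho|^2-\frac{pk}{\max\{\rho,\eps\}}\,|\nabla^\perp\rho|^2+k\tr_P\Hess\rho .
\]
We have $k'\leq-pk/\delta$ on $[0,\infty)$, and $\max\{\rho,\eps\}\leq\delta$ wherever $k(\rho)\neq0$. Thus the coefficients of both squares are at most $-pk/\delta$, and \eqref{eq:collar} yields
\[
\sigma^{-p}\dvg^\eps_PX\leq-\frac{pk}{\delta}\bigl(|\nabla\rho|^2-\delta|\Hess\rho|\bigr)\leq-\frac{ck}{\delta}.
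\]
Now \eqref{eq:variation} gives
\[
\frac{c}{\delta}\int k(\rho)\,d\norm{T_\eps}\leq\int|\nabla\rho|\,d\norm{A}.
\]
Since $k\geq2^{-p-1}$ on $[0,\delta/2]$, this proves (b).

(c) Let $U:=\{0\leq\rho<\delta_0/2\}$ and $K:=\Mbar\setminus U$. Let $f$ be the time one flow of a fixed smooth vector field that has compact support in $U$ and points strictly into $M$ along $\partial M$. Then $f$ is the identity near $K$, and it maps the compact manifold $\Mbar$ smoothly into $M$. Therefore
\[
f^*g_\eps\leq f^*g\leq Ch .
\]
Since $Q-T_\eps$ is an integral cycle, $T_\eps+f_\#(Q-T_\eps)$ is a filling. Since $f_\#$ fixes $T_\eps\mres K$, this filling equals
\[
T_\eps\mres U+f_\#\bigl(Q-T_\eps\mres U\bigr).
\]
Compare its $g_\eps$-mass with that of $T_\eps$ and cancel the finite term $\norm{T_\eps}_{g_\eps}(U)$. This gives
\[
\norm{T_\eps}(K)\leq\norm{T_\eps}_{g_\eps}(K)\leq\Mass_{g_\eps}\bigl(f_\#(Q-T_\eps\mres U)\bigr)\leq C\bigl(\Mass(Q)+\norm{T_\eps}(U)\bigr).
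\]
Part (b) with $\delta=\delta_0$ bounds $\norm{T_\eps}(U)$ by $C\Mass(A)$, and (c) follows.
\end{proof}

\begin{remark}\label{rem:ilmanen}
On $\{\rho\leq\eps\}$ the weight $\sigma^{-p}$ is a constant multiple of $e^{-p\rho/\eps}$. Ilmanen \cite{Ilmanen} minimizes mass with such an exponential weight in a half cylinder, with the boundary prescribed in the bottom face, and uses vertical variations to bound the unweighted mass of slabs by the mass of that boundary. Part (b) is the analogous estimate for the weight $\sigma^{-p}$.
\end{remark}

\section{Removing the truncation}\label{sec:limit}

The bounds in Proposition~\ref{prop:estimates} do not depend on $\eps$, and all the currents $T_\eps$ have the same boundary. It remains to let $\eps\to0$.

\begin{proof}[Proof of Theorem \ref{thm:plateau}]
By Proposition~\ref{prop:estimates}(c) and \ref{F1}, there are $\eps_j\to0$ such that $T_{\eps_j}$ converges weakly to some $\Tbar\in\I_p(\Mbar)$ with $\partial\Tbar=A$. Parts (a) and (b) of the proposition pass to the limit by lower semicontinuity:
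\begin{equation}\label{eq:limit}
\spt\Tbar\subseteq\{w\geq0\},\qquad
\norm{\Tbar}(\{0\leq\rho<\delta/2\})\leq C\delta\,\Mass(A)\quad\text{for }0<\delta\leq\delta_0 .
\end{equation}
Letting $\delta\to0$ shows that $\norm{\Tbar}(\partial M)=0$. As $A$ is supported on $\partial M$, the restriction $T=\Tbar\mres M$ is a locally integral cycle in $M$. This is (a).

Fix $s>0$ and let $N:=\{\rho>s\}$. If $\eps_j\leq s$, then $g_{\eps_j}=g$ on $N$. Adding to $T_{\eps_j}$ an integral cycle with compact support in $N$ gives another filling, so $T_{\eps_j}$ is locally absolutely area minimizing in $N$. It has no boundary in $N$, and its $g$-mass there is at most $s^{-p}\Mass(T_{\eps_j})$, which is bounded in $j$. By \ref{F2}, $T$ is locally absolutely area minimizing in $N$. Every compact subset of $M$ lies in such a set $N$, so (b) holds.

Since $\Tbar$ has no mass on $\partial M$, its support is the closure of $\spt T$ in $\Mbar$. Hence $\partial_\infty\spt T=\spt\Tbar\cap\partial M$. This set contains $\spt\partial\Tbar=\spt A$, and it is contained in $\spt A$ by \eqref{eq:limit} and \eqref{eq:trace}. Because $A\neq0$, it is nonempty, so $T\neq0$. This proves (c).
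\end{proof}

\begin{remark}
The further conclusions drawn in \cite{Wood} about the minimizer also hold for $T$. Summing \eqref{eq:limit} over dyadic values of $\delta$, with $d\norm{T}_g=\rho^{-p}d\norm{T}$, shows that $\norm{T}_g(\{\rho\geq s\})=O(s^{1-p})$ as $s\to0$ when $p\geq2$. When $p=n$, the interior regularity theory for minimizing currents of codimension one \cite[Section~37]{Simon} applies to $T$. In particular, for $n\leq6$ its support is a smooth properly embedded minimal hypersurface.
\end{remark}

\end{document}
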